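# A slightly superexponential lower bound for weighted directed feedback vertex set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed Feedback Vertex Set was recently shown to be solvable with a dependence of only $2^{O(k\log^* k)}$ on the solution size $k$. We prove that the factorial barrier cannot be broken in the weighted problem. Under the Exponential Time Hypothesis, there is a constant $\delta>0$ such that no algorithm finds a minimum-weight feedback vertex set with at most $k$ vertices in time $k^{\delta k}n^{O(1)}$, even when the weights are at most $\sqrt{k}$.

Our reduction places $k$ disjoint cycles in a digraph. The weights synchronize the points where these cycles are cut, and acyclicity then tests the pairwise constraints of a selection problem without spending any further deletion. The construction also gives the same lower bound for counting minimum feedback vertex sets in unweighted digraphs. All results hold for feedback arc sets too.

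## 1 Introduction

Making a digraph acyclic with few deletions is a classical task, with applications to deadlock recovery, circuit testing and ranking [5]. The deleted objects rarely have the same cost, which leads to weighted versions of the problem.

We study Weighted Directed Feedback Vertex Set, or Weighted DFVS (Def. 1), parameterized by the number $k$ of deletions. Chen *et al.* [3] solved the unweighted problem, DFVS, in time $4^kk!\,n^{O(1)}$ and asked for a single-exponential algorithm. Lokshtanov, Marx and Saurabh [9] asked whether the dependence $2^{O(k\log k)}$ is optimal. The factor $k!$ survived later improvements [14] until Lokshtanov, Ramanujan and Saurabh [10] lowered the dependence to $2^{O(k\log^*k)}$.

For the weighted problem, even fixed-parameter tractability stayed open until Kim *et al.* [8] introduced directed flow-augmentation. Their algorithm takes time $2^{k^{O(1)}}n^{O(1)}$. In undirected graphs, the weighted problem is solved in time $3.618^kn^{O(1)}$ [1]. This raises the question of whether Weighted DFVS also escapes the factorial barrier.

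**Definition 1 (Weighted DFVS).**

**Input:** A digraph $D$ on $n$ vertices, positive integer weights on its vertices, and integers $k$ and $B$.

**Question:** Is there a set $X$ of at most $k$ vertices, of total weight at most $B$, such that $D\setminus X$ is acyclic?

We answer this question in the negative, assuming the Exponential Time Hypothesis (ETH).

**Theorem 1.** *Under ETH, there is a constant $\delta>0$ such that Weighted DFVS cannot be solved in time $k^{\delta k}n^{O(1)}$. This holds even if $n\le k^3$, all weights are at most $\sqrt k$, and $D$ has both $k$ vertex-disjoint cycles and a feedback vertex set of size $k$.*

The bound is optimal on these instances, up to the constant $\delta$, since exhaustive search solves them in time $k^{O(k)}$. Our second result shows that constant weights already force the base of the exponential to grow.

**Theorem 2.** *Under ETH, there are constants $\delta>0$ and $W_0$ such that, for every fixed $W\ge W_0$, Weighted DFVS with weights in $\{1,\ldots,W\}$ cannot be solved in time $W^{\delta k}n^{O(1)}$.*

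The third result involves no weights. Together with [10], it separates finding a minimum solution from counting all of them.

**Theorem 3.** *Under ETH, there is a constant $\delta>0$ such that the minimum feedback vertex sets of a digraph cannot be counted in time $k^{\delta k}n^{O(1)}$, where $k$ is their size.*

The three theorems also hold when arcs are deleted instead of vertices. To our knowledge, the best earlier lower bound for these problems was the bound $2^{\Omega(k)}$ inherited from Vertex Cover. The closest result is due to Bonamy *et al.* [2], who excluded time $2^{o(t\log t)}n^{O(1)}$ for DFVS when $t$ is the treewidth. Their result does not transfer to the solution size, as [10] shows.

Our reduction goes through an intermediate problem, *two-track selection*. Each of $K$ jobs picks one of $m$ values, and this value fixes a time on each of two tracks. Only simultaneous choices may be in conflict. We show that $O(N/\log m)$ jobs suffice to express the 3-colorings of a sparse graph on $N$ vertices. As in the work of Cygan *et al.* [4] on graph embeddings, we pack logarithmically many colors into one value, and we guess the multiplicities of the values to turn an assignment into a permutation.

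The second ingredient is a digraph with four disjoint cycles per job, called *rings*. Without weights, a solution can always be pushed to the ends of the rings, as in algorithms based on important separators [3,11]. The weights prevent this by forcing the four rings of a job to be cut at the same place. Opposite weights on two paths were used for a similar synchronization in W[1]-hardness proofs for directed multicut problems [6,12].

Once the rings are synchronized, acyclicity forces conflicting choices apart in time. This resembles Channel Assignment, whose $2^{\Omega(n\log n)}$ lower bound is due to Socała [13]. That proof uses exponentially large numbers, whereas our rings must be short.

The article is organized as follows. Section 2 fixes the notation. Section 3 reduces 3-Coloring to two-track selection. Section 4 builds the digraph and proves Theorems 1 and 2. Section 5 treats counting. We finish with some open questions.

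## 2 Definitions and notation

We write $[m]=\{1,\ldots,m\}$. Logarithms are binary unless a base is indicated.

**Exponential Time Hypothesis.** ETH [7] states that, for some constant $\varepsilon>0$, 3-SAT on $N$ variables cannot be solved in time $2^{\varepsilon N}N^{O(1)}$. We use it only through the following known consequence.

**Lemma 1 ([4, Lemma 1 of the arXiv version]).** *Under ETH, there is a constant $q>0$ such that 3-Coloring of $N$-vertex graphs of maximum degree four cannot be solved in time $2^{qN}N^{O(1)}$.*

**Feedback sets.** Our digraphs have no loops and no parallel arcs. All cycles are directed. A *feedback vertex set* is a set of vertices whose removal leaves an acyclic digraph, and a *feedback arc set* is a set of arcs with the same property. A feedback set is *minimum* if it has the smallest cardinality. Weighted DFAS is the problem of Def. 1 with arcs in place of vertices.

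**Line digraphs.** The *line digraph* $L(D)$ has one vertex for each arc of $D$. It has an arc from $e$ to $f$ whenever the head of $e$ is the tail of $f$. The next lemma lets us work with arcs throughout.

**Lemma 2.** *A set of arcs is a feedback arc set of $D$ if and only if it is a feedback vertex set of $L(D)$. Arc-disjoint cycles of $D$ give vertex-disjoint cycles of $L(D)$.*

*Proof.* For any arc set $Z$, we have $L(D)\setminus Z=L(D\setminus Z)$. The arcs of a cycle form a cycle in the line digraph. Conversely, a cycle of the line digraph is a closed walk of the digraph, and a closed walk contains a cycle. Both claims follow. ∎

## 3 Framework: tracks and palettes

We first define the intermediate problem. We then distribute the input graph over a square array, whose rows and columns become the times of the two tracks.

### 3.1 Two-track selection

**Definition 2 (Two-track instance).** A *two-track instance* $\mathcal I$ consists of:

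- a set $J$ of $K$ *jobs* and an integer $m\ge3$;
- two *offset* functions $\theta_1,\theta_2:J\to\mathbb Z$;
- two symmetric relations $F_1,F_2$ on $J\times[m]$.

A pair $(u,a)\in J\times[m]$ is a *choice*. Its *time on track $r$* is $\theta_r(u)+a$. The elements of $F_r$ are the *conflicts of track $r$*. We require that they involve simultaneous choices only:

$$\big((u,a),(v,b)\big)\in F_r\quad\Longrightarrow\quad\theta_r(u)+a=\theta_r(v)+b.\tag{1}$$

A choice may be in conflict with itself.

**Definition 3 (Valid selection).** A *selection* is a function $z:J\to[m]$. It is *valid* if there are no jobs $u,v$, distinct or not, such that $(u,z(u))$ and $(v,z(v))$ are in conflict on some track.

With a single track, the problem would be solvable in single-exponential time: it suffices to scan the times in order and remember which jobs have been placed. The second track is what makes it harder.

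### 3.2 Construction of the array

Let $H$ be a graph on $N$ vertices with maximum degree four. We fix an integer $m\geq 3$, set $\ell=\lfloor\log_3m\rfloor$, and assume that $N\ge\ell m^2$.

An *incidence* is a pair $(p,e)$, where $e$ is an edge of $H$ and $p$ is an endpoint of $e$. We give each vertex a *row* in $[m]$ and each edge a *column* in $[m]$. Incidence $(p,e)$ is placed in the *cell* given by the row of $p$ and the column of $e$.

**Lemma 3.** *Rows and columns can be assigned in polynomial time so that every cell contains at most $18N/m^2$ incidences.*

*Proof.* We put at most $\lceil N/m\rceil\le2N/m$ vertices in each row. A row then receives at most $8N/m$ incidences in total.

The edges are handled one at a time. A cell is *full* if it currently contains more than $16N/m^2$ incidences, so each row has fewer than $m/2$ full cells. For the next edge, there is therefore a column in which neither of the rows of its endpoints has a full cell. We assign this column to the edge.

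A cell only receives incidences while it is not full, and at most two at a time. It ends with at most $16N/m^2+2\le18N/m^2$ incidences. ∎

Let $c=\lceil18N/(\ell m^2)\rceil$. As $N\ge\ell m^2$, we have $c\le19N/(\ell m^2)$. We split each cell into $c$ *boxes*, possibly empty, each containing at most $\ell$ incidences. The incidences of a box receive distinct numbers from $[\ell]$.

The boxes are then grouped along the diagonals of the array.

**Definition 4 (Class).** A *class* is a pair $(d,h)$ with $-m<d<m$ and $h\in[c]$. For $a\in[m]$, its $a$-th box, denoted by $\mathrm{box}(d,h,a)$, is the $h$-th box of cell $(a,a+d)$. If $a+d\notin[m]$, it is an extra empty box.

Each box of the array is $\mathrm{box}(d,h,a)$ for exactly one triple $(d,h,a)$.

### 3.3 Palettes

The colors of the incidences of a box form a *word* in $\{1,2,3\}^\ell$. There are at most $m$ words. We guess which words occur in each class, and leave to the jobs the task of distributing them among the boxes.

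**Definition 5 (Palette).** A *palette* assigns to each class a multiset of $m$ words.

Each palette defines a two-track instance. Every class $(d,h)$ has $m$ jobs, which carry the $m$ words of its multiset. For a job $u$ of this class, we set
$$\theta_1(u)=0,\qquad\theta_2(u)=d.$$
The choice $(u,a)$ *paints* $\mathrm{box}(d,h,a)$: the incidence numbered $j$ in this box receives the $j$-th letter of the word of $u$. Thus, the times of a choice on tracks 1 and 2 are the row and the column of the incidences it paints.

Two choices, possibly identical, are in conflict in the following cases.

- **(C1)** On track 1, if they are $(u,a)$ and $(v,a)$ for distinct jobs $u,v$ of the same class.
- **(C2)** On track 1, if they paint incidences of the same vertex with different colors.
- **(C3)** On track 2, if they paint the two incidences of an edge with the same color.

Condition (1) is immediate for (C1). It holds for (C2) because all incidences of a vertex lie in one row, and for (C3) because both incidences of an edge lie in one column.

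**Theorem 4.** *Let $H$, $m$ and $\ell$ be as above. There is a family of at most $4^K$ two-track instances, each with $K$ jobs and value set $[m]$, such that:*

1. *$m^2\le K\le38N/\ell$;*
2. *$H$ is 3-colorable if and only if some instance of the family has a valid selection.*

*The family can be listed in time $4^KN^{O(1)}$.*

*Proof.* We take one instance per palette. There are $(2m-1)c$ classes, so $K=(2m-1)cm$. The bounds $1\le c\le19N/(\ell m^2)$ give the first claim.

A class has $\binom{m+3^\ell-1}{m}\le4^m$ possible multisets, and there are $K/m$ classes. Hence there are at most $4^K$ palettes. They are listed by running through the multiplicities of the words, and each instance is built in time $N^{O(1)}$.

Suppose that $H$ has a proper 3-coloring. We give each incidence the color of its vertex. Every box, including the extra ones, then receives a word, in which the unused letters are set to 1. These words define a palette. In each class, the jobs can be matched one-to-one with the boxes so that each job carries the word of its box. The resulting selection avoids (C1) because the matching is one-to-one. It avoids (C2) because the incidences of a vertex share its color, and (C3) because the coloring is proper.

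Conversely, let $z$ be a valid selection for some palette. By (C1), the $m$ jobs of a class take distinct values in $[m]$, so they take all of them. Every incidence is therefore painted exactly once. By (C2), all incidences of a vertex receive the same color, which we give to this vertex. Isolated vertices are colored arbitrarily. By (C3), the endpoints of every edge receive different colors. ∎

## 4 Weighted feedback sets in directed graphs

We now fix a two-track instance $\mathcal I$ with $K$ jobs and set $k=4K$. We build a weighted digraph whose feedback arc sets of size $k$ and of a prescribed weight correspond to the valid selections of $\mathcal I$.

### 4.1 Rings and links

For each job $u$ and each track $r\in\{1,2\}$, we create two cycles of length $m$.

- The *out-ring* $O_r(u)$ visits $o_r^1(u),\ldots,o_r^m(u)$ in this order. Its *arc number $a$* is the ring arc that **leaves** $o_r^a(u)$.
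- The *in-ring* $I_r(u)$ visits $i_r^1(u),\ldots,i_r^m(u)$ in this order. Its *arc number $a$* is the ring arc that **enters** $i_r^a(u)$.

These $k$ rings are pairwise vertex-disjoint.

**Definition 6 (Coupling).** A *coupling* is a triple $(u,r,s)$, where $u\in J$ and $(r,s)\in\{(1,1),(2,2),(1,2)\}$. Its *return arc* goes from $i_s^m(u)$ to $o_r^1(u)$.

A *link* is an arc from a vertex of an out-ring to a vertex of an in-ring. A *ring digraph* consists of the $k$ rings, the $3K$ return arcs, and an arbitrary set of links.

A feedback arc set contains an arc of every ring. If it has at most $k$ arcs, it contains exactly one arc of each ring and nothing else. It is therefore described by the numbers of these arcs.

**Definition 7 (Position).** A *position* $(x,y)$ gives values $x_r(u),y_r(u)\in[m]$ for all $u\in J$ and $r\in\{1,2\}$. Its arc set $Z(x,y)$ contains arc number $x_r(u)$ of each out-ring $O_r(u)$ and arc number $y_r(u)$ of each in-ring $I_r(u)$. The position is *feasible* if $Z(x,y)$ is a feedback arc set.

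Feasibility can be read on a smaller digraph, which has one node per ring.

**Definition 8 (Outline).** A link from $o_r^a(u)$ to $i_s^b(v)$ is *open* in position $(x,y)$ if
$$a\le x_r(u)\quad\text{and}\quad y_s(v)\le b.$$
The *outline* of the position has the rings as nodes. It has an arc from one ring to another whenever a return arc or an open link goes from the first to the second.

**Lemma 4.** *In any ring digraph $D$, a position is feasible if and only if its outline is acyclic.*

*Proof.* Let $C$ be a cycle of $D\setminus Z(x,y)$. Each ring has lost an arc, so $C$ is not a ring. It splits into maximal paths made of ring arcs, possibly reduced to one vertex, which are joined by links and return arcs.

Consider such a path in an out-ring $O_r(u)$. It is entered by a return arc, so it starts at $o_r^1(u)$. It ends at the tail $o_r^a(u)$ of a link. It uses the arcs numbered $1,\ldots,a-1$, and none of them is deleted. Hence $a\le x_r(u)$.

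Now consider such a path in an in-ring $I_s(v)$. It starts at the head $i_s^b(v)$ of a link. It is left by a return arc, so it ends at $i_s^m(v)$. It uses the arcs numbered $b+1,\ldots,m$, and hence $y_s(v)\le b$.

Every link of $C$ is therefore open, and the rings visited by $C$ form a closed walk in the outline.

Conversely, take a cycle of the outline, and pick a return arc or an open link for each of its arcs. If a link from $o_r^a(u)$ to $i_s^b(v)$ is open, the ring paths from $o_r^1(u)$ to $o_r^a(u)$ and from $i_s^b(v)$ to $i_s^m(v)$ avoid $Z(x,y)$. These paths join the chosen arcs into a cycle of $D\setminus Z(x,y)$. ∎

### 4.2 A characterization of valid selections with tight positions

We denote by $D(\mathcal I)$ the ring digraph with the following links.

- **Tie links.** For each coupling $(u,r,s)$ and each $a\in[m-1]$, there is a link from $o_r^{a+1}(u)$ to $i_s^a(u)$.
- **Conflict links.** For each $r\in\{1,2\}$ and each $((u,a),(v,b))\in F_r$, there is a link from $o_r^a(u)$ to $i_r^b(v)$.

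The tie links impose one inequality per coupling.

**Lemma 5.** *Every feasible position of $D(\mathcal I)$ satisfies $x_r(u)\le y_s(u)$ for every coupling $(u,r,s)$.*

*Proof.* Suppose that $y_s(u)<x_r(u)$. Then $a=y_s(u)$ belongs to $[m-1]$, and the tie link from $o_r^{a+1}(u)$ to $i_s^a(u)$ is open. Together with the return arc of the coupling, it forms a cycle in the outline. This contradicts Lemma 4. ∎

The position with all values $x_r(u)=1$ and all values $y_r(u)=m$ is called *extreme*. It shows that the unweighted problem is trivial on $D(\mathcal I)$.

**Lemma 6.** *The extreme position is feasible. Consequently, the minimum feedback arc sets of $D(\mathcal I)$ have size $k$, and they are the sets $Z(x,y)$ of the feasible positions.*

*Proof.* A link from $o_r^a(u)$ to $i_s^b(v)$ is open in the extreme position only if $a=1$ and $b=m$. No tie link has this form. For a conflict link of this form, Eq. (1) gives $\theta_r(u)=\theta_r(v)+m-1>\theta_r(v)$.

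We label $I_r(u)$ with the triple $(r,\theta_r(u),1)$ and $O_r(u)$ with $(r,\theta_r(u),0)$. A return arc decreases the first coordinate, or keeps the first two and decreases the third. An open link keeps the first coordinate and decreases the second. Every arc of the outline thus decreases the label lexicographically, and the outline is acyclic. ∎

The positions of interest are those in which all inequalities of Lemma 5 are equalities.

**Definition 9 (Tight position).** A position is *tight* if $x_r(u)=y_s(u)$ for every coupling $(u,r,s)$.

The three couplings of a job connect its four rings. A tight position therefore satisfies
$$x_1(u)=y_1(u)=x_2(u)=y_2(u)$$
for every job $u$. Writing $z(u)$ for this common value, we identify tight positions with selections. The next theorem is the central step of the reduction.

**Theorem 5.** *A tight position of $D(\mathcal I)$ is feasible if and only if its selection $z$ is valid.*

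*Proof.* Suppose that $z$ is not valid. There is a conflict $((u,a),(v,b))\in F_r$ with $z(u)=a$ and $z(v)=b$. Since $F_r$ is symmetric, $D(\mathcal I)$ has a link from $o_r^a(u)$ to $i_r^b(v)$ and a link from $o_r^b(v)$ to $i_r^a(u)$. Both are open, so the outline contains the closed walk
$$O_r(u)\to I_r(v)\to O_r(v)\to I_r(u)\to O_r(u).$$
This also holds when $u=v$. By Lemma 4, the position is not feasible.

Now suppose that $z$ is valid, and let $t_r(u)=\theta_r(u)+z(u)$. No tie link is open, as this would require $a+1\le z(u)\le a$. Consider an open conflict link, coming from $((u,a),(v,b))\in F_r$. We have $a\le z(u)$ and $z(v)\le b$, so Eq. (1) gives
$$t_r(u)\ \ge\ \theta_r(u)+a\ =\ \theta_r(v)+b\ \ge\ t_r(v).$$
If $t_r(u)=t_r(v)$, then $z(u)=a$ and $z(v)=b$, which contradicts the validity of $z$. Hence $t_r(u)>t_r(v)$.

We label $I_r(u)$ with $(r,t_r(u),1)$ and $O_r(u)$ with $(r,t_r(u),0)$. The arcs of the outline are of three kinds:

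- a return arc $I_2(u)\to O_1(u)$ decreases the first coordinate;
- an open link keeps the first coordinate and decreases the second;
- a return arc $I_r(u)\to O_r(u)$ keeps the first two coordinates and decreases the third.

The labels decrease lexicographically along every arc, so the outline is acyclic. By Lemma 4, the position is feasible. ∎

It remains to make the weights favor tight positions. Links and return arcs have weight 1. The weights of the ring arcs are as follows.

| Ring | $O_1(u)$ | $O_2(u)$ | $I_1(u)$ | $I_2(u)$ |
|---|---|---|---|---|
| Weight of arc number $a$ | $2(m-a)+1$ | $m-a+1$ | $a$ | $2a-1$ |

All weights belong to $[2m-1]$. We set $B=(3m+1)K$.

**Theorem 6.** *The digraph $D(\mathcal I)$ has a feedback arc set with at most $k$ arcs and weight at most $B$ if and only if $\mathcal I$ has a valid selection.*

*Proof.* The feedback arc sets with at most $k$ arcs are the sets $Z(x,y)$ of the feasible positions. The four arcs of $Z(x,y)$ that belong to a job $u$ have total weight
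$$3m+1+\big(y_1(u)-x_1(u)\big)+\big(y_2(u)-x_2(u)\big)+\big(y_2(u)-x_1(u)\big).$$
Summing over the jobs, the weight of $Z(x,y)$ is
$$B+\sum_{\text{couplings }(u,r,s)}\big(y_s(u)-x_r(u)\big).$$
In a feasible position, every term of this sum is nonnegative by Lemma 5. The weight is therefore at most $B$ if and only if the position is tight. Theorem 5 completes the proof. ∎

### 4.3 Proof of the lower bounds

Let $H$ be a graph on $N$ vertices with maximum degree four. Let $m\ge3$ and $\ell=\lfloor\log_3m\rfloor$ satisfy $N\ge\ell m^2$. By Theorems 4 and 6, deciding whether $H$ is 3-colorable reduces to at most $4^K$ instances of Weighted DFAS. By Lemma 2, it also reduces to at most $4^K$ instances of Weighted DFVS, obtained by taking line digraphs. Each instance is built in time $N^{O(1)}$, and its parameter satisfies

$$4m^2\ \le\ k=4K\ \le\ 152N/\ell.\tag{2}$$

The first inequality gives $2m\le\sqrt k$, so the weights are at most $\sqrt k$. The digraph $D(\mathcal I)$ has $km$ vertices and at most $(km)^2\le k^3$ arcs. Its line digraph thus has at most $k^3$ vertices. The rings give $k$ disjoint cycles, and Lemma 6 gives a feedback set of size $k$. The instances therefore meet all restrictions of Theorem 1.

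From now on, $q$ is the constant of Lemma 1 and $\delta=q/1000$. The arguments below apply to both the arc and the vertex versions.

*Proof of Theorem 1.* We take $m=\lfloor N^{1/3}\rfloor$. For large $N$, we have $m\ge3$, $\ell m^2\le m^3\le N$ and $\ell\ge(\log N)/5$. Eq. (2) then gives $k\le760N/\log N$, which is at most $N$ for large $N$. Hence

$$k^{\delta k}\le2^{760\delta N}=2^{0.76qN}\qquad\text{and}\qquad K=o(N).\tag{3}$$

An algorithm with running time $k^{\delta k}n^{O(1)}$ would solve all $4^K$ instances in total time $2^{0.76qN+o(N)}$. This contradicts Lemma 1. ∎

*Proof of Theorem 2.* We take $m=\lfloor W/2\rfloor$, so all weights are at most $W$. We choose $W_0$ large enough that every $W\ge W_0$ gives
$$m\ge3,\qquad\ell\ge(\log W)/2,\qquad76/\ell\le q/2.$$
For fixed $W$, the graphs with $N<\ell m^2$ have constant size and are handled directly. For the other graphs, Eq. (2) gives
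$$4^K\le2^{76N/\ell}\le2^{qN/2}\qquad\text{and}\qquad W^{\delta k}\le2^{304\delta N}=2^{0.304qN}.$$
An algorithm with running time $W^{\delta k}n^{O(1)}$ would thus decide 3-colorability in time $2^{0.804qN}N^{O(1)}$. This contradicts Lemma 1. ∎

## 5 Counting minimum feedback sets in directed graphs

The weights were only used to single out the tight positions. A counting algorithm can single them out by inclusion–exclusion, so we now discard the weights.

A coupling $(u,r,s)$ is *slack* in a position if $x_r(u)<y_s(u)$. By Lemma 5, a feasible position of $D(\mathcal I)$ is tight exactly when it has no slack coupling.

Let $A$ be a set of couplings. We obtain a ring digraph $D_A$ from $D(\mathcal I)$ by adding, for each $(u,r,s)\in A$ and each $a\in[m]$, a link from $o_r^a(u)$ to $i_s^a(u)$ if it is not already present. We call these links *probes*, whether they are new or not. We write $C(D_A)$ for the number of minimum feedback arc sets of $D_A$.

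**Lemma 7.** *The minimum feedback arc sets of $D_A$ have size $k$. Moreover, $C(D_A)$ is the number of feasible positions of $D(\mathcal I)$ in which every coupling of $A$ is slack.*

*Proof.* A coupling $(u,r,s)\in A$ has an open probe if and only if $y_s(u)\le a\le x_r(u)$ for some $a$. This happens exactly when the coupling is not slack.

Suppose that a position is feasible in $D_A$. It is then feasible in the subgraph $D(\mathcal I)$. No probe is open, because an open probe and the return arc of its coupling form a cycle in the outline. Hence every coupling of $A$ is slack.

Conversely, suppose that a position is feasible in $D(\mathcal I)$ and that every coupling of $A$ is slack. No probe is open, so the position has the same outline in $D_A$ as in $D(\mathcal I)$. By Lemma 4, it is feasible in $D_A$.

The extreme position is feasible in $D(\mathcal I)$ by Lemma 6, and all its couplings are slack. Therefore, $D_A$ has a feedback arc set of size $k$. The $k$ rings rule out a smaller one, and the feedback arc sets of size $k$ correspond one-to-one to the feasible positions of $D_A$. ∎

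*Proof of Theorem 3.* We consider the sum
$$\sum_A(-1)^{|A|}\,C(D_A),\tag{4}$$
taken over all $8^K$ sets $A$ of couplings. By Lemma 7, a feasible position of $D(\mathcal I)$ whose set of slack couplings is $S$ contributes $\sum_{A\subseteq S}(-1)^{|A|}$. This contribution is 1 if $S$ is empty and 0 otherwise. Sum (4) therefore counts the tight feasible positions. By Theorem 5, it is the number of valid selections of $\mathcal I$.

Given a graph $H$, we take $m=\lfloor N^{1/3}\rfloor$ and evaluate sum (4) for each instance of Theorem 4. The graph is 3-colorable if and only if one of the sums is positive. This requires at most $32^K$ counts of minimum feedback arc sets, in digraphs of size $N^{O(1)}$ whose minimum solutions have size $k$. By Lemma 2, each count is also the number of minimum feedback vertex sets of a line digraph.

By Eq. (3), a counting algorithm with running time $k^{\delta k}n^{O(1)}$ would decide 3-colorability in time $2^{0.76qN+o(N)}$. This contradicts Lemma 1. ∎

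## 6 Conclusion

We have shown that, under ETH, Weighted DFVS has no algorithm with running time $2^{o(k\log k)}n^{O(1)}$, and neither does the counting of minimum feedback vertex sets. The improvement obtained in [10] for finding one unweighted solution thus cannot be extended to either task. Our bound is tight for digraphs of size polynomial in $k$. We do not prove a matching upper bound for digraphs of arbitrary size.

The lower bound passes to every generalization of Weighted DFVS, such as its subset version. It also excludes approximation schemes that keep the cardinality bound and run in time $2^{o(k\log k)}(n/\varepsilon)^{O(1)}$. Indeed, our instances have integer weights and $B\le mk\le k^{3/2}/2$, so a ratio of $1+k^{-3/2}$ decides whether the optimum is at most $B$.

The following questions remain.

1. Can Weighted DFVS with weights in $[W]$ be solved in time $(2W)^{O(k)}n^{O(1)}$? This would match Theorem 2 for every fixed large $W$.
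2. Does the lower bound of Theorem 3 hold for approximate counting or for uniform sampling? Sum (4) relies on exact cancellations, so our proof does not apply to these tasks.
3. Can a minimum-weight directed $(s,t)$-cut with at most $k$ arcs be found in time $2^{O(k)}n^{O(1)}$? Our reduction uses the freedom to choose a topological order of the rings, and an $(s,t)$-cut offers no such freedom.
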